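\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\sh}{\mathsf{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Enc}{\operatorname{Enc}}

\title{Earthmover Resilience and the Necessity of Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer and Fischer proved that a property of ordered graphs or images is canonically testable if and only if it is earthmover resilient and tolerantly testable. They asked whether an earthmover resilient property can be testable without being tolerantly testable.

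We show that it can. Our property has a one-sided test with $O(1/\epsilon)$ queries, and it lies within distance $o(1)$ of an unordered graph property. The test can also be made to tolerate any prescribed $o(1)$ fraction of errors. Hence the tolerance hypothesis of the characterization can be neither removed nor weakened to vanishing tolerance. The main tool is a way to store the product of an $n\times k$ and a $k\times n$ binary matrix, for any constant $k$, in $o(n^2)$ bits so that each entry can be recovered from $18$ of them.

We also strengthen the conclusion of the characterization. A canonical test can be turned into a distance estimator with polynomial, rather than tower-type, loss. This holds for ordered graphs, images, and ordered hypergraphs of every fixed uniformity.
\end{abstract}

\section{Introduction}

A \emph{test} for a property $\cP$ reads a few entries of an input $f$ and distinguishes between $f$ satisfying $\cP$ and $f$ being $\epsilon$-far from $\cP$ \cite{RS,GGR}. The property is \emph{testable} if the number of queries can be bounded in terms of $\epsilon$ alone. A \emph{tolerant} test \cite{PRR} must also accept inputs that are within some small constant distance of $\cP$, and an \emph{estimator} approximates the distance to $\cP$. A test is \emph{canonical} if it only looks at the substructure induced on a uniformly random set of vertices. This paper is about the relations between these notions for ordered structures, such as vertex-ordered graphs and images.

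\subsection{Previous works: Characterizations of testability}

For unordered graphs the notions coincide. Goldreich and Trevisan \cite{GT} showed that every test can be made canonical, and Fischer and Newman \cite{FN} showed that every testable property is estimable. A characterization through regular partitions was given by Alon, Fischer, Newman and Shapira \cite{AFNS}, and was extended to hypergraphs by Joos, Kim, K\"uhn and Osthus \cite{JKKO}.

The order changes the picture: Fischer and Fortnow \cite{FF} constructed a testable string property with no tolerant test. Ben-Eliezer and Fischer \cite{BF} singled out a class of ordered properties that behave much like unordered ones. A property is \emph{earthmover resilient} (ER) if a mild reordering of an input that satisfies it always produces an input close to satisfying it. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BF}}]\label{thm:BF}
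A property of edge-colored ordered graphs or images is canonically testable if and only if it is earthmover resilient and tolerantly testable.
\end{theorem}

They also proved that such a property is estimable, at the cost of at least a tower-type increase in the number of queries.

Tolerance is superfluous in two special cases. For unordered graph properties, which are all ER, plain testability suffices \cite{GT}. For strings, resilience alone suffices \cite[Theorem 1.2]{BF}. This suggests the following question, which is the first open problem in \cite[Section 4]{BF}.
\begin{center}
\emph{Is every testable earthmover resilient property also tolerantly testable?}
\end{center}
A positive answer would allow ``tolerantly'' to be deleted from Theorem \ref{thm:BF}.

\subsection{Our contributions}

\paragraph{Tolerance is necessary}
The answer is negative, even if the test is assumed to tolerate a fraction of errors that tends to zero arbitrarily slowly.

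\begin{theorem}\label{thm:main}
Let $\zeta\colon\mathbb{N}\to[0,1]$ be any function tending to $0$. There is a property $\cP$ of ordered graphs, and likewise one of black-white images, for which the following hold.
\begin{enumerate}
\item $\cP$ is earthmover resilient. Moreover, there is a property $\cQ$, invariant under all relabelings, such that every member of either property is $o(1)$-close to the other property as $n\to\infty$.
\item For every $\epsilon>0$, $\cP$ has a non-adaptive $\epsilon$-test with one-sided error and $O(1/\epsilon)$ queries. This test accepts inputs that are $\zeta(n)$-close to $\cP$ with probability $1-o(1)$.
\item For no constants $0<\eta<\epsilon<1/2$ does $\cP$ have an $(\epsilon,\eta)$-tolerant test with a bounded number of queries.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:BF}, $\cP$ is not canonically testable. Thus, among ER properties, tolerance of any positive constant fraction of errors implies canonical testability, and no vanishing fraction does. The first item also shows that the theorems of \cite{GT} and \cite{FN} can fail after an $o(1)$ perturbation of an unordered graph property.

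The proof rests on the following identity. Its point is that the number $16$ depends on neither $k$ nor $\theta$.

\begin{theorem}\label{thm:cells}
For every $k\ge1$ and $\theta>0$ there are an integer $B$, a set $\Omega$ of at most $\theta B^2$ \emph{cells}, and linear maps $\alpha_\omega,\beta_\omega\colon(\F^k)^B\to\F^k$ for $\omega\in\Omega$, with the following property. For all $u,v\in[B]$ there are a set $\Omega_{uv}$ of $16$ cells and linear forms $\lambda_{uv},\mu_{uv}\colon(\F^k)^B\to\F$ such that
\begin{equation}\label{eq:main}
\ip{a_u}{b_v}=\lambda_{uv}(a)\,\mu_{uv}(b)+\sum_{\omega\in\Omega_{uv}}\ip{\alpha_\omega(a)}{\beta_\omega(b)}
\qquad\text{for all }a,b\in(\F^k)^B.
\end{equation}
\end{theorem}

To store the product of an $n\times k$ and a $k\times n$ matrix, cut it into $B\times B$ tiles. Keep one bit per cell for every tile, and the values of the linear forms for every block of rows or columns. This takes $\theta n^2+O(nB)$ bits, and each entry is recovered from $18$ of them.

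\paragraph{Polynomial bounds}
When tolerance is available, it yields distance estimation at polynomial cost. Below, $r$ is fixed and the implied constants may depend on it.

\begin{theorem}\label{thm:poly}
Let $\cP$ be a property of ordered $r$-uniform hypergraphs, or of images, over a finite alphabet $\Sigma$ with $|\Sigma|\ge2$.
\begin{enumerate}
\item If $\cP$ is $\delta$-earthmover resilient and has an $(\epsilon,\eta)$-tolerant test with $Q$ queries, possibly adaptive, then it has a canonical $2\epsilon$-test on $O(Q^2\delta(\eta)^{-3})$ vertices.
\item If $\cP$ has a canonical $\epsilon$-test on $q$ vertices, then for every $\alpha\ge0$ it has a canonical $(\alpha+3\epsilon,\alpha)$-tolerant test on $(2q\log|\Sigma|/\epsilon)^{O(1)}$ vertices.
\end{enumerate}
\end{theorem}

The first item is a modest refinement of \cite{BF}, where the polynomial bound is proved for non-adaptive tests. The second item replaces the tower-type bound behind \cite[Theorem 1.3]{BF}. It applies, for example, to every hereditary property of ordered graphs or images, as these are canonically testable \cite{ABF}. A test for an unordered property becomes canonical when it is run on a random relabeling of the input \cite{GT}, so we also get an efficient form of the estimability theorem of \cite{JKKO}.

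\begin{corollary}
If a property of unordered $r$-uniform hypergraphs has an $\epsilon$-test with $Q$ queries, then for every $\alpha\ge 0$ it has an $(\alpha+3\epsilon,\alpha)$-tolerant test with $(2Q/\epsilon)^{O(1)}$ queries.
\end{corollary}

\subsection{Related work}

\paragraph{Testing versus tolerant testing}
The plan of hiding a probabilistically checkable proof in a vanishing part of the input is due to Fischer and Fortnow \cite{FF}; see \cite{BFLR} for stronger separations. We use this plan, together with the linearity test \cite{BLR} and the tensor product test \cite{ALMSS}. The known constructions make room for the proof by repeating the hard input many times in prescribed locations, which is incompatible with earthmover resilience.

\paragraph{Thin matrix products}
Theorem \ref{thm:cells} starts from Sch\"onhage's identity \cite{Sch}, which also underlies Coppersmith's rectangular matrix multiplication \cite{Cop}. Alman and Vassilevska Williams \cite{AV} recently used the fact that most products in its tensor powers are shared by many outputs. They obtained a data structure for thin products with $n^2/k^{\gamma}$ preprocessing and query time $k^{c}$, for any $c>0$ and some $\gamma=\gamma(c)>0$. Their result allows $k$ to be a power of $n$. Ours needs $n$ to be huge in terms of $k$, but its number of probes is an absolute constant, which is what Theorem \ref{thm:main} requires. Lemma \ref{lem:group} is in the spirit of Otto's acyclic groups \cite{Otto}, and its proof is a variant of the Magnus embedding \cite{Mag}.

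\paragraph{Testing versus estimation}
For unordered graphs, the tower-type loss of \cite{FN} was reduced to a doubly exponential one by Gishboliner, Kushnir and Shapira \cite{GKS}, and very recently to a polynomial one by Carenini and Seth \cite{CS}. That case of Theorem \ref{thm:poly}(2) is therefore theirs. Like them, we optimize over repaired versions of the input; compare also the nondeterministic testing of \cite{LV}. They proceed by weak regularity and subsampling of constraint satisfaction problems. We use an entropy argument that handles all uniformities and is indifferent to the order. It combines conditioning on anchor vertices, as in the Aldous--Hoover theorem \cite{Ald}, with the entropy pigeonholing of \cite{RT,BH}.

\section{Preliminaries}

An \emph{ordered $r$-uniform hypergraph} is a function $f\colon\binom{[n]}{r}\to\Sigma$. It is a string if $r=1$ and an ordered graph if $r=2$. An \emph{image} is a function $f\colon[n]\times[n]\to\Sigma$. The \emph{base elements} are the vertices, or in an image the rows and the columns. A \emph{relabeling} permutes the vertices, or permutes the rows and the columns separately. The elements of the domain of $f$ are called \emph{positions}.

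The distance $d(f,g)$ is the fraction of positions on which $f$ and $g$ differ. An input is \emph{$\epsilon$-close} to $\cP$ if it is within distance $\epsilon$ of a member of $\cP$, and \emph{$\epsilon$-far} otherwise. Logarithms are in base $2$.

\begin{definition}[Earthmover resilience \cite{BF}]
A \emph{basic move} swaps two consecutive vertices, rows or columns. Two inputs are \emph{$\delta$-earthmover-close} if one is obtained from the other by at most $\delta\binom n2$ basic moves ($\delta\binom{2n}2$ for images). For $\delta\colon(0,1)\to(0,1)$, a property $\cP$ is \emph{$\delta$-earthmover resilient} if, for every $\epsilon$, every input that is $\delta(\epsilon)$-earthmover-close to a member of $\cP$ is $\epsilon$-close to $\cP$. It is \emph{earthmover resilient} if this holds for some $\delta$.
\end{definition}

\begin{definition}[Tests]
An \emph{$(\epsilon,\eta)$-tolerant test} accepts inputs that are $\eta$-close to $\cP$ and rejects inputs that are $\epsilon$-far from $\cP$, each with probability at least $2/3$. An \emph{$\epsilon$-test} is the case $\eta=0$. It has \emph{one-sided error} if it always accepts members of $\cP$. A property is \emph{tolerantly testable} if for every $\epsilon$ it has such a test with some $\eta>0$ and a number of queries independent of $n$.

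A \emph{canonical test on $q$ vertices} picks a uniformly random set of $q$ vertices ($q$ rows and $q$ columns in an image) and sees only the ordered structure induced on it. If $q>n$, it sees the whole input.
\end{definition}

As in \cite{BF}, tests know $n$ and are computationally unrestricted. We use two standard facts.

\begin{fact}[\cite{BLR,BCHKS}]\label{fact:blr}
If $t\colon\F^m\to\F$ is at distance $\xi$ from the set of linear functions, then $t(r)+t(r')\ne t(r+r')$ with probability at least $\xi$ over independent uniform $r,r'\in\F^m$.
\end{fact}

\begin{fact}[Pinsker's inequality]\label{fact:pinsker}
If the relative entropy of one distribution with respect to another is at most $\gamma^2$ bits, then their variation distance is at most $\gamma$.
\end{fact}

\section{Proof outline}

\paragraph{The separating property}
Give each vertex $u$ a vector $a_u\in\F^k$, where $k$ grows slowly with $n$, and color the pair $uv$ by $\ip{a_u}{a_v}$. The family $\cQ$ of such graphs is closed under relabeling. With a bounded number of queries, a random member of $\cQ$ cannot be told from a random graph. We obtain $\cP$ by overwriting $o(n^2)$ positions of each member of $\cQ$ with a proof of membership. After a relabeling, the proof can be rewritten at cost $o(n^2)$, so $\cP$ is ER. A tolerant test cannot rely on the proof, which may have been erased.

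The difficulty is that the proof has to be much shorter than the graph, while a constant number of its bits must determine any given edge. Theorem \ref{thm:cells} provides this.

\paragraph{Decoding from shared cells}
Each entry $(u,v)$ is assigned a $4\times4$ square of cells, and each cell lies in the squares of many entries. The vector $\alpha_\omega$ is a sum of contributions from all of these entries, and so is $\beta_\omega$. Within one square, we arrange that the foreign contribution to $\alpha_\omega$ depends only on the row of the square, and the foreign contribution to $\beta_\omega$ only on the column. As in Sch\"onhage's identity, summing over the square then gives $\ip{a_u}{b_v}+\ip{A}{A'}$, where $A,A'\in\F^k$ are the total foreign contributions.

The error $\ip A{A'}$ is as hard to read as the original inner product. The new step is to cancel it by feeding $A$ and $A'$ back into the square, shifted by one coordinate. This leaves only the product of their last coordinates. The feedback disturbs the neighboring squares, which cancel it in the same way, and the shift makes the process die out after $k$ rounds. A suitable finite group guarantees that the feedback does not return to its source within these rounds.

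\paragraph{Canonical testability to estimability}
The estimator searches for a cheap modification of its sample that the canonical test accepts. We must show that such a modification extends to the whole input. By an entropy argument, the modified colors are nearly independent once we know how lower-dimensional sets of vertices relate to a small set of anchors. Induction on the dimension gives a randomized local rule, and this rule can be applied to all vertices.

\section{Discussion and open problems}

\paragraph{Quantitative resilience}
The function $\delta$ of our separating property decays very fast. We do not know whether a testable property that is $\delta$-earthmover resilient with a polynomial $\delta$ must be tolerantly testable. A characterization of the testable ER properties also remains open.

\paragraph{The size of the gap}
For $\zeta\equiv0$, our construction works once $n$ exceeds a fourfold exponential of $O(k^4)$. The resulting lower bound for tolerant tests is $\Omega((\log\log\log\log n)^{1/4})$. It would be interesting to know whether a testable ER property can require $n^{\Omega(1)}$ queries for tolerant testing.

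\section{Decoding inner products from shared cells}

In this section we prove Theorem \ref{thm:cells}. Let $X=\{0,1,2,3\}$, with halves $X_0=\{0,1\}$ and $X_1=\{2,3\}$.

\subsection{A group with no short alternating relations}

Given subgroups $(H_x)_{x\in X}$ of a group, an \emph{alternating product of length $\ell$} is a product $h_1\cdots h_\ell$ with $h_i\in H_{x_i}\setminus\{1\}$ and $x_i\neq x_{i+1}$ for all $i$. We say that it \emph{starts at} $x_1$.

\begin{lemma}\label{lem:group}
For all $k,e\ge1$ there is a finite group $\Gamma$ with subgroups $(H_x)_{x\in X}$ and $(K_y)_{y\in X}$ such that $|H_x\cap K_y|=2^e$ for all $x,y$, and in neither family does an alternating product of length between $1$ and $k$ equal $1$.
\end{lemma}

\begin{proof}
Take $16$ letters $z_{xy}$, and say that $z_{xy}$ lies in row $x$ and column $y$. Call a word \emph{admissible} if
\begin{enumerate}
\item[(i)] it has no $e+1$ consecutive equal letters;
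\item[(ii)] it has no $ke+1$ consecutive letters from one row, or from one column; and
\item[(iii)] its length is at most $k^2e$.
\end{enumerate}
The inadmissible words span a two-sided ideal of the free associative algebra over $\F$. The quotient is a finite algebra whose basis is the set of admissible words. The span $\mathfrak A$ of the nonempty admissible words is nilpotent, so $\Gamma=1+\mathfrak A$ is a finite group.

Let $H_x$ consist of the elements of $\Gamma$ that involve only letters of row $x$, and let $K_y$ consist of those that involve only letters of column $y$. These sets are closed under multiplication, so they are subgroups. We have $H_x\cap K_y=1+\operatorname{span}(z_{xy},\dots,z_{xy}^e)$, which has size $2^e$.

Consider an alternating product $h_1\cdots h_\ell$ for the family $(H_x)$, with $1\le\ell\le k$. Pick a nonempty word $w_i$ that occurs in $h_i$, and let $w=w_1\cdots w_\ell$. We claim that $w$ is admissible. Consecutive words $w_i$ use different rows, so a stretch of $w$ from one row lies inside a single $w_i$. This gives (i) and the row part of (ii). A stretch from one column meets each $w_i$ in a power of one letter, so its length is at most $\ell e\le ke$. Finally, $|w_i|\le ke$ for all $i$, which gives (iii).

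The word $w$ has exactly $\ell$ maximal stretches from one row. Hence $w_1\cdots w_\ell$ is its only factorization into $\ell$ possibly empty words, the $i$-th of which uses only row $x_i$. So the coefficient of $w$ in $h_1\cdots h_\ell$ is $1$, and the product is not the identity. The argument for $(K_y)$ is symmetric.
\end{proof}

\subsection{Five pairs of patterns}

\begin{lemma}\label{lem:patterns}
There are functions $\varphi_c,\psi_c\colon X\times X\to\F$, indexed by $c\in\{*\}\cup\{0,1\}^2$, such that:
\begin{enumerate}
\item[(a)] $\sum_x\varphi_c(x,y)=0$ for every $y$, and $\sum_y\psi_c(x,y)=0$ for every $x$;
\item[(b)] $\sum_{x,y}\varphi_c(x,y)\psi_{c'}(x,y)$ equals $1$ if $c=c'$, and $0$ otherwise;
\item[(c)] $\varphi_{rs}(x,y)=0$ whenever $x\in X_r$, and $\psi_{rs}(x,y)=0$ whenever $y\in X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c=(r,s)$, let $x_c<x_c'$ be the elements of $X_{1-r}$ and let $y_c<y_c'$ be those of $X_{1-s}$. Let $x_*=y_*=1$ and $x'_*=y'_*=3$. Take $\varphi_c$ to be the indicator of $\{(x_c,y_c),(x_c',y_c)\}$ and $\psi_c$ to be the indicator of $\{(x_c,y_c),(x_c,y_c')\}$. Then (a) and (c) are immediate.

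The supports of $\varphi_c$ and $\psi_c$ share exactly one point. The three points used by $(r,s)$ lie in the quadrant $X_{1-r}\times X_{1-s}$, and each has an even coordinate. The points used by $*$ have two odd coordinates. So different indices use disjoint sets of points, and (b) follows.
\end{proof}

\subsection{Feeding back the error}

Choose $e\geq1$ with $2^{8-e}\le\theta$, and take $\Gamma$ from Lemma \ref{lem:group}. We index the vectors by pairs $u=(g,\tau)$, where $g\in\Gamma$ and $\tau\colon\Gamma\setminus\{g\}\to X$. Thus $B=|\Gamma|\,4^{|\Gamma|-1}$. Write $g_u$ for the first component of $u$. Write $\tau^x\in X^\Gamma$ for the extension of $\tau$ that takes the value $x$ at $g$. Let $\sh(z_1,\dots,z_k)=(0,z_1,\dots,z_{k-1})$ be the shift on $\F^k$.

For $u=(g,\tau)$ and $x\in X$, set
\[
p_x(u)=(gH_x,\tau^x),\qquad N_x(u)=\{u'\ne u: p_x(u')=p_x(u)\}.
\]
An index $u$ is determined by $p_x(u)$ and $g_u$. Hence every $u'\in N_x(u)$ has $g_{u'}=g_uh$ for some $h\in H_x\setminus\{1\}$.

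Given $a=(a_u)_u$ and $\sigma\in X^\Gamma$, define the \emph{sent} and \emph{received} vectors in $\F^k$ by
\begin{align}
M(u,x,\sigma)&=\varphi_*(x,\sigma(g_u))\,a_u+\sum_{r,s\in\{0,1\}}\varphi_{rs}(x,\sigma(g_u))\;\sh\sum_{x'\in X_r}R(u,x',\sigma),\label{eq:M}\\
R(u,x,\sigma)&=\sum_{u'\in N_x(u)}M(u',x,\sigma).\label{eq:R}
\end{align}
Because of the shift, the first coordinate of $M$ does not involve $R$, and its $j$-th coordinate involves only the $(j-1)$-st coordinates of $R$. So the equations have a unique solution, computed coordinate by coordinate, and it is linear in $a$.

\begin{lemma}\label{lem:noreturn}
$R(u,x,\sigma)$ does not depend on the value $\sigma(g_u)$.
\end{lemma}

\begin{proof}
Let $W_j(x)$ be the set of alternating products for the family $(H_x)_{x \in X}$ that start at $x$ and have length between $1$ and $j$. We show by induction on $j$ that the $j$-th coordinate of $R(u,x,\sigma)$ depends on $\sigma$ only through its values on $g_uW_j(x)$. This suffices, since $1\notin W_k(x)$.

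Let $u'\in N_x(u)$, so that $g_{u'}=g_uh$ with $h\in H_x\setminus\{1\}$. The $j$-th coordinate of $M(u',x,\sigma)$ involves $\sigma(g_{u'})$, and $g_{u'}\in g_uW_1(x)$. If $j>1$, it also involves the $(j-1)$-st coordinates of the vectors $R(u',x',\sigma)$. By Lemma \ref{lem:patterns}(c), only those $x'$ in the half not containing $x$ contribute, so $x'\ne x$. By induction, these coordinates depend only on the values of $\sigma$ on $g_uhW_{j-1}(x')\subseteq g_uW_j(x)$.
\end{proof}

We make the symmetric definitions for $b=(b_v)_v$. For $v=(g,\sigma)$ and $y\in X$, let $p'_y(v)=(gK_y,\sigma^y)$ and $N'_y(v)=\{v'\neq v:p'_y(v')=p'_y(v)\}$. For $\tau\in X^\Gamma$, let
\begin{align*}
M'(v,y,\tau)&=\psi_*(\tau(g_v),y)\,b_v+\sum_{r,s\in\{0,1\}}\psi_{rs}(\tau(g_v),y)\;\sh\sum_{y'\in X_s}R'(v,y',\tau),\\
R'(v,y,\tau)&=\sum_{v'\in N'_y(v)}M'(v',y,\tau).
\end{align*}
By the proof of Lemma \ref{lem:noreturn}, $R'(v,y,\tau)$ does not depend on $\tau(g_v)$.

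\begin{proof}[Proof of Theorem \ref{thm:cells}]
We first treat the pairs $(u,v)$ with $g_u=g_v$. A cell is a tuple $\omega=(x,y,g(H_x\cap K_y),\tau,\sigma)$ with $x,y\in X$, $g\in\Gamma$ and $\tau,\sigma\in X^\Gamma$. There are $16\cdot2^{-e}|\Gamma|\cdot16^{|\Gamma|}$ cells. Define
\[
\alpha_\omega(a)=\sum_{u:\;p_x(u)=(gH_x,\tau)}M(u,x,\sigma),\qquad
\beta_\omega(b)=\sum_{v:\;p'_y(v)=(gK_y,\sigma)}M'(v,y,\tau).
\]
These do not depend on the representative $g$, because the coset $g(H_x\cap K_y)$ determines both $gH_x$ and $gK_y$.

Now fix $u=(g,\tau)$ and $v=(g,\sigma)$. Let $\Omega_{uv}$ consist of the $16$ cells
\[
\omega_{xy}=(x,y,g(H_x\cap K_y),\tau^x,\sigma^y),\qquad x,y\in X.
\]
By Lemma \ref{lem:noreturn}, the vector $R_x=R(u,x,\sigma^y)$ does not depend on $y$. Likewise, $R'_y=R'(v,y,\tau^x)$ does not depend on $x$. Put
\[
A_r=\sum_{x\in X_r}R_x,\qquad A'_s=\sum_{y\in X_s}R'_y,\qquad A=A_0+A_1,\qquad A'=A'_0+A'_1.
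\]
By \eqref{eq:R}, $\alpha_{\omega_{xy}}(a)=R_x+M(u,x,\sigma^y)$, and similarly for $\beta$. Since $\sigma^y(g)=y$ and $\tau^x(g)=x$, equation \eqref{eq:M} and its counterpart give
\begin{align*}
\alpha_{\omega_{xy}}(a)&=R_x+\varphi_*(x,y)\,a_u+\sum_{r,s}\varphi_{rs}(x,y)\,\sh A_r,\\
\beta_{\omega_{xy}}(b)&=R'_y+\psi_*(x,y)\,b_v+\sum_{r,s}\psi_{rs}(x,y)\,\sh A'_s.
\end{align*}
Take inner products and sum over $x$ and $y$. The terms $\ip{R_x}{R'_y}$ add up to $\ip A{A'}$. The terms that pair $R_x$ with some $\psi_c$, or $R'_y$ with some $\varphi_c$, vanish by Lemma \ref{lem:patterns}(a). The remaining terms are evaluated by Lemma \ref{lem:patterns}(b). Thus
\begin{align*}
\sum_{x,y}\ip{\alpha_{\omega_{xy}}(a)}{\beta_{\omega_{xy}}(b)}
&=\ip A{A'}+\ip{a_u}{b_v}+\sum_{r,s}\ip{\sh A_r}{\sh A'_s}\\
&=\ip{a_u}{b_v}+\ip A{A'}+\ip{\sh A}{\sh A'}.
\end{align*}
Over $\F$, the last two terms add up to the product of the $k$-th coordinates of $A$ and $A'$. These coordinates are linear forms in $a$ and in $b$ respectively. Taking them as $\lambda_{uv}$ and $\mu_{uv}$ gives \eqref{eq:main}.

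To cover all pairs, use one copy of the construction for each $c\in\Gamma$. In copy $c$, reindex $b$ by a bijection that sends the indices with first component $gc$ to those with first component $g$, for every $g$. This copy handles the pairs with $g_v=g_uc$. The total number of cells is $16\cdot 2^{-e}|\Gamma|^2\,16^{|\Gamma|}=2^{8-e}B^2\le\theta B^2$.
\end{proof}

\section{Earthmover resilience and testability without tolerance}

In this section we prove Theorem \ref{thm:main}, for graphs and images together. The alphabet is $\F$. A position is a pair $(u,v)$ of base elements: either two vertices $u<v$, or a row and a column. The number of positions is $N\ge n^2/4$.

\subsection{The property}

Let $B_k$ be the integer given by Theorem \ref{thm:cells} for $k$ and $\theta=2^{-k^2-k}$. Choose $n_6<n_7<\cdots$ such that
\[
n_k\ge2^{k(B_k+1)}\qquad\text{and}\qquad\zeta(n)\le2^{-2k}B_k^{-2}\ \text{ for all }n\ge n_k.
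\]
For $n<n_6$, all inputs satisfy $\cP$ and $\cQ$. Otherwise let $k=k(n)$ be defined by $n_k\le n<n_{k+1}$, so that $k(n)\to\infty$. Write $B=B_k$ and $m=\lfloor\log n\rfloor-k$, and note that $m\ge kB$.

For an assignment $a$ of vectors in $\F^k$ to the base elements, let $f_a(u,v)=\ip{a_u}{a_v}$. The property $\cQ$ consists of all the functions $f_a$. It is invariant under relabeling.

Split the vertices into $\lceil n/B\rceil$ intervals of size at most $B$, called \emph{blocks}. In an image, do this for the rows and for the columns. A \emph{tile} is a pair of blocks $(U,U')$, where $U\le U'$ in a graph, and $U$ consists of rows and $U'$ of columns in an image. Every position lies in one tile, and every block belongs to $\lceil n/B\rceil$ tiles.

A \emph{message} $w$ consists of a vector $w_U\in\F^m$ for each block $U$. We read the first $kB$ coordinates of $w_U$ as an element $a_U\in(\F^k)^B$, and give its $i$-th vector to the $i$-th element of $U$. This defines an assignment $a(w)$, and every assignment arises in this way. The message determines the following \emph{tables}, each of which lists the values of a linear function:
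\begin{itemize}
\item for each block $U$, the \emph{block table} $t_U(p)=\ip{w_U}{p}$, where $p\in\F^m$;
\item for each tile $(U,U')$ and each $\omega\in\Omega$, the \emph{cell table} $t_{UU'\omega}(\Lambda)=\alpha_\omega(a_U)^{\mathsf T}\Lambda\,\beta_\omega(a_{U'})$, where $\Lambda\in\F^{k\times k}$.
\end{itemize}
The total length of the tables is at most
\[
2\lceil n/B\rceil\cdot n2^{-k}+\lceil n/B\rceil^2\cdot\theta B^2\cdot2^{k^2}\le6n^22^{-k}\le\rho N,\qquad\text{where }\rho=\rho(n)=2^{5-k}.
\]
Fix a set $Z$ of at most $\rho N$ positions, and a bijection between $Z$ and the table entries. Let $\Enc(w)$ hold the tables on $Z$ and agree with $f_{a(w)}$ outside $Z$. The property $\cP$ consists of all the functions $\Enc(w)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Every member of $\cP$ is $\rho$-close to $\cQ$ and vice versa, and $\rho(n)\to0$. As $\cQ$ is invariant, any relabeling of a member of $\cP$ is $2\rho$-close to $\cP$. Given $\epsilon$, choose $n(\epsilon)\ge n_6$ such that $2\rho(n)\le\epsilon$ for all $n\ge n(\epsilon)$, and set $\delta(\epsilon)=1/(2n(\epsilon)^2)$. For $n\ge n(\epsilon)$, every relabeling of a member of $\cP$ is $\epsilon$-close to $\cP$. For $n<n(\epsilon)$, the bound $\delta(\epsilon)$ allows no basic move at all.
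\end{proof}

\subsection{The test}

Let $f$ be an arbitrary input. From now on $t_U$ and $t_{UU'\omega}$ denote the corresponding parts of $f$, which need not be linear. We identify a linear form in $w_U$ with the entry of $t_U$ that should hold its value. For a table $t$ and an entry $p$, the \emph{corrected reading} $t[p]$ is $t(p+r)+t(r)$, where $r$ is uniform and is drawn afresh each time.

The tables \emph{relevant} to a position $z$ are as follows.
\begin{itemize}
\item If $z$ is an entry of $t_U$, then only $t_U$ is relevant.
\item If $z$ is an entry of $t_{UU'\omega}$, then this table, $t_U$ and $t_{U'}$ are relevant.
\item If $z\notin Z$ is formed by the $u$-th element of $U$ and the $v$-th element of $U'$, then $t_U$, $t_{U'}$ and the $16$ tables $t_{UU'\omega}$ with $\omega\in\Omega_{uv}$ are relevant.
\end{itemize}
The procedure $\textsc{Check}(z)$ rejects if any of the following verifications fails.
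\begin{enumerate}
\item For each relevant table $t$, verify that $t(r)+t(r')=t(r+r')$ for uniform $r,r'$.
\item For each relevant cell table, pick uniform $r,s\in\F^k$ and verify that
\[
t_{UU'\omega}[rs^{\mathsf T}]=t_U[\ip{\alpha_\omega(\cdot)}{r}]\cdot t_{U'}[\ip{\beta_\omega(\cdot)}{s}].
\]
\item If $z$ is entry $p$ of a table $t$, verify that $f(z)=t[p]$. Otherwise verify that
\[
f(z)=t_U[\lambda_{uv}]\cdot t_{U'}[\mu_{uv}]+\sum_{\omega\in\Omega_{uv}}t_{UU'\omega}[I_k].
\]
\end{enumerate}
The procedure is non-adaptive and makes at most $54+96+37=187$ queries. By \eqref{eq:main}, it never rejects a member of $\cP$.

\begin{lemma}\label{lem:sound}
For every $f$ there is $f^*\in\cP$ such that $\textsc{Check}(z)$ rejects with probability at least $1/100$ whenever $f(z)\neq f^*(z)$.
\end{lemma}

\begin{proof}
For each table $t$ of $f$, fix a closest linear function $\hat t$. The functions $\hat t_U$ define a message $w^*$. Let $f^*=\Enc(w^*)$, and suppose that $f(z)\ne f^*(z)$.

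If some relevant table $t$ is at distance more than $1/100$ from $\hat t$, then Step 1 rejects with probability at least $1/100$, by Fact \ref{fact:blr}. Assume from now on that this is not the case. Then each corrected reading $t[p]$ differs from $\hat t(p)$ with probability at most $1/50$.

Suppose that, for some relevant cell table, $\hat t_{UU'\omega}$ differs from the corresponding table of $f^*$. Evaluated at $rs^{\mathsf T}$, their difference is a nonzero bilinear form in $(r,s)$, so it equals $1$ with probability at least $1/4$. The table of $f^*$ at $rs^{\mathsf T}$ equals the right side of Step 2 computed from $\hat t_U$ and $\hat t_{U'}$. So Step 2 rejects with probability at least $1/4-3/50$.

In the remaining case, $\hat t$ is the corresponding table of $f^*$ for every relevant $t$. Step 3 uses at most $18$ corrected readings. If all of them are right, then by \eqref{eq:main} it compares $f(z)$ with $f^*(z)$. So it rejects with probability at least $1-18/50$.
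\end{proof}

\begin{lemma}\label{lem:smooth}
For a uniformly random $z$, the probability that $\textsc{Check}(z)$ queries any given position is at most $2^{k+11}B^2/N$.
\end{lemma}

\begin{proof}
One query is $z$ itself. Given $z$, each of the other queries is uniform in a relevant table. Let $|t|$ be the length of a table $t$, and let $\nu(t)$ be the number of positions to which $t$ is relevant.

A cell table has $\nu(t)\le|t|+B^2$. A block table has
\[
\nu(t)\le|t|+Bn+\lceil n/B\rceil B^22^{-k}\le|t|+2Bn,
\]
and its length is $|t|=2^m>n2^{-k-1}$. In both cases $\nu(t)/|t|\le2^{k+3}B^2$. So the probability in question is at most $(1+186\cdot2^{k+3}B^2)/N\le 2^{k+11}B^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $n<n_6$ the test accepts. Otherwise it runs $\textsc{Check}(z)$ for $\lceil200/\epsilon\rceil$ independent uniform positions $z$, and rejects if any run rejects. It always accepts members of $\cP$. If $f$ is $\epsilon$-far from $\cP$, then by Lemma \ref{lem:sound} each run rejects with probability at least $\epsilon/100$, so the test rejects with probability at least $2/3$.

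If $f$ is $\zeta(n)$-close to some $g\in\cP$, then the test accepts unless it queries a position where $f$ and $g$ differ. By Lemma \ref{lem:smooth} and the choice of $n_k$, this has probability at most $\lceil200/\epsilon\rceil\cdot2^{11-k}=o(1)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Fix $0<\eta<\epsilon<1/2$ and let $n$ be large. We compare $f_a$, for a uniformly random assignment $a$, with a uniformly random input $g$. The former is always $\rho$-close to $\cP$, and $\rho\le\eta$. The property $\cP$ has at most $2^{2n\log n}$ members of size $n$. By Hoeffding's inequality and a union bound, $g$ is $\epsilon$-far from $\cP$ with probability $1-o(1)$. So a tolerant test accepts $f_a$ with probability at least $2/3$, and accepts $g$ with probability at most $1/3+o(1)$.

Let $F$ be a nonempty set of positions. The sum $\sum_{(u,v)\in F}f_a(u,v)$ is a sum of $k$ independent copies of $\sum_{(u,v)\in F}x_ux_v$, where the $x_u$ are uniform bits. Choose $(u,v)\in F$ and fix all variables other than $x_u$ and $x_v$. What remains is $x_ux_v$ plus an affine function, which has bias $\pm1/2$. Hence
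\[
\Bigl|\E\,(-1)^{\sum_{(u,v)\in F}f_a(u,v)}\Bigr|\le2^{-k}.
\]
By Fourier inversion, any prescribed values on $q$ distinct positions occur in $f_a$ with probability within $2^{-k}$ of $2^{-q}$.

A deterministic adaptive algorithm that makes $q$ distinct queries has $2^q$ leaves. So its acceptance probabilities on $f_a$ and on $g$ differ by at most $2^{q-k}$. By averaging, the same holds for randomized algorithms. For $q\le k-3$ the difference is at most $1/8$. A tolerant test therefore needs more than $k(n)-3$ queries, and $k(n)\to\infty$.
\end{proof}

\section{Tolerant testability to canonical testability}

We follow the shuffling argument of \cite{BF}. To handle adaptive tests, we reveal the shuffle one vertex at a time, as in \cite{GT}.

\begin{proof}[Proof of Theorem \ref{thm:poly}(1)]
Split $[n]$ into $\ell=\lceil1/\delta(\eta)\rceil$ intervals $I_1,\dots,I_\ell$ whose sizes differ by at most one. A permutation $\pi$ that preserves the intervals has at most $n(\lceil n/\ell\rceil-1)/2\le\binom n2/\ell$ inversions. So it is a product of at most $\delta(\eta)\binom n2$ basic moves.

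Consequently, if $f\in\cP$, then $\pi f$ is $\eta$-close to $\cP$. If $\pi f$ is $\epsilon$-close to some $g\in\cP$, then $f$ is $\epsilon$-close to $\pi^{-1}g$, and hence $2\epsilon$-close to $\cP$. Amplify the tolerant test to a test $T$ with success probability $0.9$, which touches at most $w=O(Q)$ vertices. Running $T$ on $\pi f$, for a uniformly random such $\pi$, is then a $2\epsilon$-test with success probability $0.9$. In this \emph{ideal} run, whenever $T$ touches a new vertex of $I_j$, it is given a uniformly random unused vertex of $I_j$.

Let $t=(120w\ell)^2$. The canonical test samples a set $S$ of $\ell t=O(Q^2\ell^3)$ vertices, where we may assume $n\ge\ell t$. It splits $S$ into consecutive groups $S_1,\dots,S_\ell$ of size $t$, and simulates $T$ with $S_j$ in place of $I_j$. This uses only the ordered structure induced on $S$.

To compare the two runs, let the ideal one draw from $S\cap I_j$ until that set is exhausted, and only then from the rest of $I_j$. This does not change its distribution, since the sets $S\cap I_j$ are independent and uniform given their sizes. Let $\Delta=\sum_j\bigl||S\cap I_j|-t\bigr|$. Each $|S\cap I_j|$ is hypergeometric with mean within $1$ of $t$, so $\E\Delta\le3\ell\sqrt t$. The symmetric difference of $S_j$ and $S\cap I_j$ has size at most $2\Delta$.

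If $\Delta<t/2$, then no set is exhausted, and each $S_j$ always has at least $t/2$ unused vertices. While the runs agree, their next draws can be coupled to differ with probability at most $4\Delta/t$. So, given $S$, the runs differ with probability at most $4w\Delta/t$; this bound is trivial when $\Delta\ge t/2$. Its expectation is at most $12w\ell/\sqrt t=0.1$, so the canonical test succeeds with probability at least $0.8$. For images, treat the rows and the columns separately and replace $t$ by $4t$.
\end{proof}

\section{Canonical testability to estimability}

\subsection{Extending a coloring from a sample}

Let $V$ be a set of size $n$. A \emph{$j$-array} on a set $I$ is a family $Y=(Y_e)$ indexed by the subsets $e\subseteq I$ with $|e|\le j$, including the empty set. Let $X=(X_i)_{i\in I}$ be independent uniform elements of $V$, and let $Y$ be a random $j$-array on $I$. We call $(X,Y)$ \emph{exchangeable} if its distribution is invariant under permutations of $I$. For a $j$-array $W$ on $V$ and $X'\in V^q$, let $W\circ X'$ be the array on $[q]$ whose entry at $e$ is $W_{\{X'_i:\,i\in e\}}$. We write $\Ent$ for entropy.

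\begin{lemma}\label{lem:lift}
For every $j\ge0$ there is $C_j$ such that the following holds for all integers $q\ge\max(j,1)$ and $L\ge1$, all $\gamma\in(0,1)$, and all $s\ge(2qL/\gamma)^{C_j}$. Let $(X,Y)$ be exchangeable on $[s]$, where $Y$ is a $j$-array over an alphabet of size at most $2^L$. Then there is a random $j$-array $W$ on $V$, over the same alphabet, such that for an independent uniform $X'\in V^q$, the variation distance between
\[
(X|_{[q]},Y|_{[q]})\qquad\text{and}\qquad(X',W\circ X')
\]
is at most $(j+1)\gamma+jq^2/n$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, the array is a single variable $Y_\emptyset$ of entropy at most $L$. Take $\lceil L/\gamma^2\rceil$ disjoint $q$-subsets of $[s]$. The restrictions of $X$ to them are independent, so their mutual informations with $Y_\emptyset$ add up to at most $L$. By exchangeability these informations are equal, so each is at most $\gamma^2$. By Fact \ref{fact:pinsker}, we may take $W_\emptyset$ to be an independent copy of $Y_\emptyset$.

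\emph{Choosing the anchors.} Let $j\ge1$ and $M=\lceil q^jL/\gamma^2\rceil$. For a $j$-set $e$ and a disjoint $m$-set $A$, define
\[
h(m)=\Ent\bigl(Y_e\ \big|\ X|_{A\cup e},\ (Y_{e'}:e'\subseteq A\cup e,\ |e'|\le j,\ e'\ne e)\bigr).
\]
By exchangeability, this depends only on $m$. It lies in $[0,L]$ and is non-increasing in $m$. So there is $m\in\{0,q,\dots,(M-1)q\}$ with $h(m)-h(m+q)\le L/M$. Let $A$ consist of the last $m$ indices of $[s]$. Define a $(j-1)$-array on $[s-m]$ by
\[
Y'_d=\bigl(Y_{d\cup A'}:A'\subseteq A,\ |d\cup A'|\le j\bigr).
\]
Each entry consists of at most $(m+1)^j\le(Mq)^j$ symbols, and we pad it to exactly $(Mq)^j$ symbols.

\emph{The top entries are nearly independent.} For a $j$-set $e\subseteq[q]$, put
\[
D_e=\bigl(X|_A,\,X|_e,\,(Y'_d)_{d\subsetneq e}\bigr),\qquad D=\bigl(X|_A,\,X|_{[q]},\,Y'|_{[q]}\bigr).
\]
The variable $D_e$ carries exactly the information conditioned on in $h(m)$, so $\Ent(Y_e\mid D_e)=h(m)$. Let $\kappa(\cdot\mid D_e)$ be the conditional distribution of $Y_e$ given $D_e$. By exchangeability, $\kappa$ is the same rule for all $e$, and it does not depend on the order in which the elements of $e$ are listed. On arguments of probability zero, let $\kappa$ output a fixed symbol.

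The entropy of $Y_e$ given $D$ and any of the other top entries on $[q]$ is at least $h(m+q-j)\ge h(m+q)$, as is seen by using $A\cup([q]\setminus e)$ as the anchor set. Compare the true distribution of $(D,(Y_e)_e)$ with the one in which, given $D$, the $Y_e$ are drawn independently from $\kappa(\cdot\mid D_e)$. By the chain rule, the relative entropy is
\[
\sum_e\Ent(Y_e\mid D_e)-\Ent\bigl((Y_e)_e\mid D\bigr)\le q^j\bigl(h(m)-h(m+q)\bigr)\le\gamma^2.
\]
So these two distributions are within variation distance $\gamma$.

\emph{Constructing $W$.} Conditioned on $X|_A=x_A$, the pair $(X|_{[s-m]},Y')$ is exchangeable. Apply the induction hypothesis to it, with $L(Mq)^j$ in place of $L$. All the requirements on $s$ hold if
\[
s\ge Mq+j+\bigl(2qL(Mq)^j/\gamma\bigr)^{C_{j-1}},
\]
and this is guaranteed by a large enough $C_j$. We obtain a random $(j-1)$-array $W'$ on $V$, whose distribution depends on $x_A$.

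Draw $x_A$ uniformly and then draw $W'$. For $E\subseteq V$ with $|E|<j$, let $W_E$ be the component of $W'_E$ that corresponds to $A'=\emptyset$. For $|E|=j$, draw the entries $W_E$ independently from $\kappa(\cdot\mid x_A,E,(W'_F)_{F\subsetneq E})$.

The triple $(x_A,X',W'\circ X')$ is within variation distance $j\gamma+(j-1)q^2/n$ of $D$. The coordinates of $X'$ are distinct except with probability at most $q^2/n$. When they are distinct, the top entries of $W\circ X'$ are produced from this triple by independent applications of $\kappa$. Adding the three errors proves the lemma.
\end{proof}

Let $\Psi$ assign a number $\Psi(J,g)\in[0,1]$ to every $q$-set $J\subseteq V$ and every coloring $g\colon\binom Jr\to\Sigma$, where $q\ge r$. For $S\subseteq V$ with $|S|\geq q$, define
\[
\val(S)=\max_{g\colon\binom Sr\to\Sigma}\ \E_{J\in\binom Sq}\,\Psi(J,g|_J).
\]

\begin{lemma}\label{lem:val}
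There is $s=(2q\log|\Sigma|)^{O(1)}$ such that, if $n\ge100rs^2$ and $S$ is a uniformly random $s$-subset of $V$, then $\val(V)\le\E\val(S)\le\val(V)+0.03$.
\end{lemma}

\begin{proof}
The first inequality follows by restricting an optimal coloring of $V$ to $S$. For the second, take $s\ge q$ from Lemma \ref{lem:lift} with $j=r$, $L=\lceil\log|\Sigma|\rceil$ and $\gamma=1/(100(r+1))$. Fix an optimal coloring $g_S$ for each $s$-set $S$. Draw $X\in V^s$ uniformly. If its coordinates are distinct and form the set $S$, let $Y_e=g_S(\{X_i:i\in e\})$ for every $r$-set $e\subseteq[s]$. In all other cases let $Y_e$ be a fixed symbol. Then $(X,Y)$ is exchangeable.

For $x\in V^q$ and an $r$-array $y$ on $[q]$, let $\Phi(x,y)$ be the value of $\Psi$ on the colored set that they describe, or $0$ if $x$ has repeated coordinates. Then
\[
\E\,\Phi(X|_{[q]},Y|_{[q]})\ge\E\val(S)-s^2/n.
\]
The top entries of any array $W$ on $V$ form a coloring of $\binom Vr$, so $\E\,\Phi(X',W\circ X')\le\val(V)$. By Lemma \ref{lem:lift}, the two expectations of $\Phi$ differ by at most $0.01+rq^2/n\le0.02$. Finally, $s^2/n\le0.01$.
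\end{proof}

\subsection{The estimator}

\begin{proof}[Proof of Theorem \ref{thm:poly}(2)]
Let $f$ be the input, on $V=[n]$, and let $g$ be any other input on $V$. Consider the following experiment.
\begin{itemize}
\item Run the canonical $\epsilon$-test on $g$ a constant number of times and take the majority, so that the error probability is at most $0.01$.
\item Estimate $d(f,g)$ to within $\epsilon$, with error probability at most $0.01$, from $O(\epsilon^{-2})$ random positions.
\end{itemize}
The experiment \emph{succeeds} if the majority accepts and the estimate is at most $\alpha+\epsilon$.

The experiment touches at most $q'=O(q+\epsilon^{-2})$ vertices, and the distribution of its choices is invariant under permutations of $V$. It can therefore be run inside a uniformly random $q'$-set $J$: first make the choices, and then move the chosen vertices into $J$ by a random injection. Let $\Psi(J,g|_J)$ be the resulting probability of success. It depends only on the ordered structures that $f$ and $g$ induce on $J$. Hence $\val(S)$ is determined by the ordered structure that $f$ induces on $S$.

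If $f$ is $\alpha$-close to $\cP$, then a closest $g\in\cP$ shows that $\val(V)\ge0.98$. If $f$ is $(\alpha+3\epsilon)$-far from $\cP$, then every $g$ is either $\epsilon$-far from $\cP$ or satisfies $d(f,g)>\alpha+2\epsilon$, so $\val(V)\le0.01$.

Take $s$ from Lemma \ref{lem:val}, applied with $q'$. The test samples $100rs^2$ vertices. If this is more than $n$, it sees the whole input and answers exactly. Otherwise it picks a random $s$-subset $S$ of its sample and accepts if and only if $\val(S)\ge1/2$. By Lemma \ref{lem:val}, $\E\val(S)\ge0.98$ in the first case and $\E\val(S)\le0.04$ in the second. By Markov's inequality, the test errs with probability at most $0.08$.

For images, let $V$ be the set of all $2n$ rows and columns and let $r=2$, ignoring the colors of pairs that are not pixels. The experiment needs $q'$ rows and $q'$ columns. A random subset $J$ of $V$ of suitable size $O(q')$ contains that many except with probability $0.01$, and we set $\Psi=0$ when it does not. This only changes $0.98$ to $0.97$. A uniform $s$-subset of $V$ can be drawn from $s$ random rows and $s$ random columns, so the test is again canonical.
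\end{proof}

\end{document}
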